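\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathcal D}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Minimal discrepancies of toric singularities\\ in all dimensions at once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borisov proved that minimal discrepancies of toric singularities of a fixed
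dimension accumulate only from above. We show that the dimension need not be
fixed, once half of it is subtracted. We also find the limits exactly: the
normalized minimal log-discrepancies of all dimensions form a closed set, whose
set of accumulation points is its own translate by $1/2$.
\end{abstract}

\section{Introduction}

All varieties are complex and $\Q$-Gorenstein. We use two kinds of minimal
log-discrepancy. For a closed point $x\in X$, $\mld_x(X)$ is the least
log-discrepancy of a divisor with center $x$. For singular $X$, $\mld(X)$ is the
least log-discrepancy of a divisor with center in the singular locus, as in
\cite{B1}.

Call $x$ \emph{essential} if $\mld_x(X)<\mld_y(X)$ for all other closed points
$y$ near $x$. An isolated toric singularity is essential. At a toric point that
is not essential, the value comes from a transversal slice of smaller dimension.
The \emph{depth} of an essential toric singularity is
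\[
R/2-\mld_x(X),
\]
where $R$ is the number of invariant prime divisors through $x$. For
$\Q$-factorial $X$ we have $R=\dim X$.

The subject starts from a conjecture of Shokurov \cite{Sh}.

\begin{Conjecture}
In each fixed dimension, minimal log-discrepancies satisfy the ascending chain
condition.
\end{Conjecture}

Borisov \cite{B1} proved this for toric singularities and traced the limits to
smaller dimensions. Ambro \cite{A} extended the theorem to toric pairs. In his
formulation, a nonzero limit of values without boundary is the minimal
log-discrepancy of a toric pair of smaller dimension with standard coefficients.
Both proofs work in a torus of fixed dimension, and they do not apply to a
sequence of singularities whose dimensions grow. We remove this restriction
(Corollary \ref{main}).

\medskip
{\bf Main Result. The set $\DD$ of depths of essential toric singularities of
all dimensions is a closed, well-ordered subset of $[0,\infty)$. Its set of
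accumulation points is exactly $\DD+\frac12$. For every singular toric variety
$X$, the number $\frac12\dim X-\mld(X)$ lies in $\DD\cup\{-\frac12\}$.}
\medskip

So the numbers $\mld(X)-\frac12\dim X$, taken over all dimensions together,
accumulate only from above. It also follows that $\DD\cap[0,j/2)$ has order type
$\omega^j$ for every integer $j\ge1$, and that $\DD$ has order type
$\omega^\omega$.

\begin{Remark}
Neither part of the normalization can be dropped. By Lemma \ref{red}, $\DD$
contains $s/2-\sum_{i=1}^s1/p_i$ for any distinct primes $p_i$. Hence the union
of the sets $\DD-j/2$, $j\ge0$, is dense in $\R$. Products with $\mathbb A^j$
would produce all these numbers if inessential points were allowed. Products with
three-dimensional ordinary double points would produce them if $R$ were replaced
by $\dim X$.
\end{Remark}

The proof needs a structure theorem for cyclic quotients of dimension $n$ with
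$\mld_0\ge n/2-a$. Generalizing the terminal lemma \cite{MS}, Borisov
\cite[Conjecture 2]{B2} proposed that such a quotient has two opposite weights
when $n$ is large in terms of $a$. Bell and Bober \cite{BB} proved the analogous
bound for sums of sawtooth functions on a circle; they credit Bombieri and
Bourgain with an independent proof. See also Soundararajan \cite{So}. However,
the conjecture fails as stated. The weights $\frac19(2,3,5,8)$, repeated any
number of times, give $\mld_0=n/2$, and no two of them are opposite. We prove
the following substitute (Corollary \ref{term}): on the generators of the group,
the sum of the weights agrees, up to a constant, with that of a list of at most
$N(a)$ weights. Most of Section 2 is devoted to this. The bound $N(a)$ is
ineffective.

\section{Proofs}

We use the following facts (see \cite{A,B1}). Let $X$ be an $n$-dimensional
affine toric variety, given by a cone $\sigma$ with primitive generators
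$P_1,\dots,P_R$. Let $F$ be linear with $F(P_i)=1$. If the closed point $y$ lies
in the orbit of a face $\tau$, then $\mld_y(X)$ is $n-\dim\tau$ plus the minimum
of $F$ on the lattice points in the relative interior of $\tau$. The number
$\mld(X)$ is the minimum of $F$ on the lattice points in the relative interiors
of non-regular faces.

Put $\saw{x}=\{x\}-\frac12$ for $x\notin\Z$, and $\saw{x}=0$ for $x\in\Z$. The
group $G=\prod_p\Z_p^\times$ acts on $\Q/\Z$. On elements of order $q$ it acts
by multiplication by the integers prime to $q$.

\begin{Definition}
A \emph{sawtooth sum} is a function on $G$ of the form
$f(k)=\sum_{i=1}^N\saw{kx_i}$ with $x_i\in\Q/\Z$. Its \emph{length} is the least
$N$ for which it has such an expression. We put $\delta(f)=\max f=-\min f$.
\end{Definition}

Sawtooth sums form a group, since $-\saw{x}=\saw{-x}$.

\begin{Lemma}\label{red}
1) $\DD$ is the set of all numbers $\delta(f)$. Each of them is the depth of a
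cyclic quotient.

2) If $X$ is toric and singular, then $\frac12\dim X-\mld(X)$ is either
$-\frac12$ or $\delta(f)+j/2$, for a sawtooth sum $f$ and an integer $j\ge0$.
\end{Lemma}

\begin{proof}
1) An essential point $x$ is fixed by the torus. Let $u$ be an interior lattice
point of $\sigma$ that minimizes $F$. Write $u=\sum_{i=1}^R\alpha_iP_i$ with all
$\alpha_i$ positive and rational. If $\alpha_i\ge1$, then $u-P_i$ lies in the
relative interior of $\sigma$ or of a facet. The first contradicts minimality,
and the second shows that $x$ is not essential. So all $\alpha_i<1$. Put
$f(k)=\sum\saw{k\alpha_i}$. For $k\in G$, the point $\sum\{k\alpha_i\}P_i$ is an
interior lattice point at which $F=R/2+f(k)$. Hence the depth is $\delta(f)$.

Conversely, let $f$ be given by nonzero $x_1,\dots,x_N$ with a common
denominator $r>1$. Append the pair $\pm1/r$, and $N+1$ pairs $\pm1/p$ for each
prime $p\mid r$. This does not change $f$. The $n$ resulting weights define an
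action of $\Z/r$ without reflections. The $k$-th multiple of the weight vector,
with coordinates taken in $(0,1]$, has sum
\[
n/2+\sum_{i=1}^N\saw{kx_i}+z/2,
\]
where $z$ is the number of coordinates equal to $1$. This is $n/2+f(k)$ if $k$
is prime to $r$, and it exceeds $n/2$ otherwise. So $\mld_0=n/2-\delta(f)$. At
any other point, $\mld_y$ is the value of $F$ at an interior lattice point with
an integer coordinate, so it exceeds $n/2$. Thus $0$ is essential.

2) We may assume that $X$ is affine. Write a lattice point computing $\mld(X)$
as $\sum\alpha_iP_i$, with $\alpha_i>0$ and linearly independent $P_i$. Suppose
that exactly $l>0$ of the $\alpha_i$ are not integers. Then no point
$\sum\{k\alpha_i\}P_i$, $k\in G$, lies in a regular face. So
$\mld(X)=l/2-\delta(f)$ with $f(k)=\sum\saw{k\alpha_i}$, and $l\le n$.

Otherwise $\mld(X)$ is an integer, and it suffices to show that it is at most
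$(n+1)/2$. If $\sigma$ is simplicial, take a lattice point $\sum\gamma_iP_i$
with some $\gamma_i\notin\Z$. One of the two points $\sum\{\pm\gamma_i\}P_i$ has
$F\le n/2$. If $\sigma$ is not simplicial, there is a relation
$\sum_I\gamma_iP_i=\sum_J\gamma_iP_i$ with positive coefficients, where $I,J$
are disjoint and $1\le|I|\le(n+1)/2$. Then $\sum_IP_i$ lies in no regular face.
\end{proof}

The main step is the following. Integrals are taken for Haar probability
measures.

\begin{Proposition}\label{short}
For every $a$ there is $N$ such that, for every sawtooth sum $f$ with
$\int f^2\le a^2$, the length of $2f$ is at most $N$.
\end{Proposition}

We shall split $f$ into components indexed by finite sets of primes. A top
component is a lattice vector, and it can be removed by subtracting a short sum.
This disturbs the lower components. We choose the short sums at random and show
that the disturbances die out.

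Below, $C$ and $c$ are positive absolute constants that may change from line to
line. Functions on profinite groups are locally constant, and
$\hat g(\psi)=\int g\bar\psi$. We identify a character $\ps#$ of $G$ with a
primitive Dirichlet character. Its conductor is $q_\psi$, and $S(\psi)$ is the
set of prime divisors of $q_\psi$. For a finite set $S$ of primes put
$G_S=\prod_{p\in S}\Z_p^\times$.

A \emph{ball} of level $e\ge1$ is a coset of $1+p^e\Z_p$ in $\Z_p^\times$. A
\emph{box} in $G_S$ is a product of balls. To a reduced fraction $x=w/q$ we
attach the box $B(x)=\{k\in G_S:kw\equiv1\bmod q\}$, where $S$ is the set of
prime divisors of $q$. Every box arises in this way. For $g:G_S\to\Z$ put
\[
[g](\psi)=\hat g(\psi)\prod_{p\in S}(1-\bar\psi(p))\quad\text{if }S(\psi)\subset S,
\qquad [g](\psi)=0\quad\text{otherwise}.
\]
The classical formulas for generalized Bernoulli numbers \cite[Chapter 4]{W}
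give
\begin{equation}\label{bern}
\int_G\saw{kx}\bar\psi(k)\,dk=b(\psi)\,[1_{B(x)}](\psi),
\end{equation}
where $b(\psi)=0$ for even $\psi$, and
$|b(\psi)|=\sqrt{q_\psi}\,|L(1,\psi)|/\pi$ for odd $\psi$. Let $U$ be the group
generated by all $[g]$. It is a model of the universal distribution, in the
manner of Sinnott \cite{Si} and Kubert \cite{K}.

Let $H_S$ be the space of real functions on $G_S$ with mean zero in each
variable, with the norm
\[
|v|^2=\sum_\psi q_\psi|\hat v(\psi)|^2 .
\]
As an inner product space it is the tensor product of the $H_{\{p\}}$. Let
$g\mapsto g^\natural$ be the projection to $H_S$ that keeps the characters with
$S(\psi)=S$. Put $\Lambda_S=\{g^\natural\mid g:G_S\to\Z\}$. The
\emph{components} of $u\in U$ are
\[
u_T=\sum_{S(\psi)=T}u(\psi)\psi\in H_T .
\]
For $p\notin T$ put $(\theta_pv)(k)=v(p^{-1}k)$; this is an isometry of $H_T$.
For $v\in H_S$, $t\in G_S$ and $D\subset S$, let $v(t_D)\in H_{S\setminus D}$ be
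the result of substituting $k_p=t_p$ for all $p\in D$. Finally put
\[
v^t=\sum_{D\subset S}(-1)^{|D|}v(t_D),
\]
regarded as a function on $G_S$.

\begin{Lemma}\label{tri}
1) If $v\in\Lambda_S$, then $v^t$ is integer-valued. The components of $[v^t]$
vanish except at subsets of $S$, and
\[
[v^t]_{S\setminus D}=(-1)^{|D|}\prod_{p\in D}(1-\theta_p)\,v(t_D).
\]

2) If $u\in U$ and $u_S=0$ whenever $|S|>|T|$, then $u_T\in\Lambda_T$.
\end{Lemma}

\begin{proof}
Let $J_p$ be the substitution $k_p=t_p$. The operator $1-J_p$ kills functions
independent of $k_p$. So for $v=g^\natural$ we have
\begin{equation}\label{lift}
v^t=\prod_{p\in S}(1-J_p)\,g .
\end{equation}
This gives the integrality. The formula in 1) follows from the definition of
$[\,\cdot\,]$.

For 2), write $u=\sum[g_S]$ with $g_S:G_S\to\Z$, and consider an $S$ of largest
size in this sum. If $|S|>|T|$, then $g_S^\natural=u_S=0$. By \eqref{lift},
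$g_S$ is then a sum of integer-valued functions $g$, each independent of some
$k_p$. For such $g$ we have $[g]=[(1-\theta_p)g]$, where the right side is
formed on $G_{S\setminus\{p\}}$. In this way we eliminate all $S$ with
$|S|>|T|$. Then $u_T=g_T^\natural$.
\end{proof}

We need some formulas in one variable. Let $g$ be a function from $\Z_p^\times$
to a real inner product space, and put
$Q(g)=\sum_{\psi\ne1}q_\psi|\hat g(\psi)|^2$. The balls form a tree whose root,
of level $0$, is $\Z_p^\times$. Let $B^+$ be the parent of $B$. Let $g_B$ and
$\Var_B(g)$ be the mean and the variance of $g$ on $B$, and put
$d_B=g_B-g_{B^+}$. On a ball $B$ of level $e$, the part of $g$ of conductor
$p^e$ equals $d_B$. There are $(p-1)p^{e-1}$ such balls, so Parseval's formula
gives
\begin{equation}\label{Q}
Q(g)=\frac p{p-1}\sum_B|d_B|^2=p\sum_B\Var_B(g).
\end{equation}
The last sum includes the root. If $g$ has mean zero, then
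\begin{equation}\label{mom}
\int|g|^2\le Q(g)/p,\qquad \int|g|^4\le C\,Q(g)^2/p .
\end{equation}
For the second inequality, note that the part of conductor $p^e$ has $L^4$ norm
at most $Q(g)^{1/2}\varphi(p^e)^{-1/4}$, and sum over $e$. Counting primitive
characters gives $Q(1_B)=1+O(p^{-2})$ for every ball. Hence
$|1_B^\natural|\le C$ for every box.

The next lemma is an analogue of Loxton's theorem on cyclotomic integers
\cite{L}. Like that theorem, it is proved one prime at a time.

\begin{Lemma}\label{lox}
There is an integer $m\ge2$, independent of $S$, such that every
$v\in\Lambda_S$ equals $g^\natural$, where $g$ is a signed sum of at most
$C|v|^{2m}$ indicators of boxes. In particular, $|v|\ge c$ if $v\ne0$.
\end{Lemma}

\begin{proof}
We claim that a vector-valued function $g$ on $\Z_p^\times$ is a constant plus a
finite sum $\sum z_B1_B$ over balls, where each $z_B$ is a difference of two
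values of $g$ and
\begin{equation}\label{claim}
\sum|z_B|^{2m}\le(1+Cp^{-2})\,Q(g)^m .
\end{equation}
The lemma follows by induction on $|S|$, starting from $\Lambda_\emptyset=\Z$:
apply the claim to functions with values in $\Lambda_{S\setminus\{p\}}$, and use
the convergence of $\prod(1+Cp^{-2})$.

To prove the claim, normalize $Q(g)=1$. Any choice of points $t_B\in B$, the
root included, gives a representation with
\[
z_B=g(t_B)-g(t_{B^+})=d_B+r_B-r_{B^+},\qquad r_B=g(t_B)-g_B .
\]
It satisfies
\begin{equation}\label{zs}
\sum|z_B|^2\le3\sum|d_B|^2+3(p+1)\sum|r_B|^2 .
\end{equation}
First choose the points so that $|r_B|^2\le\Var_B(g)$. By \eqref{Q}, we get
$\sum|z_B|^2\le8$ and $|z_B|\le|d_B|+2p^{-1/2}$. This proves \eqref{claim} for
bounded $p$, so let $p$ be large. Let $\eta>0$ be a small constant, to be fixed
below. If all $|d_B|^2\le1-\eta$, then
$\sum|z_B|^{2m}\le8(1-\eta/2)^{m-1}\le1$, provided $m$ is large in terms of
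$\eta$.

Now suppose that $|d_{B_0}|^2>1-\eta$ for some ball $B_0$. Let $z$ be the mean
of $g$ on $B_0$ minus its mean on $B_0^+\setminus B_0$. Put $g'=g-z1_{B_0}$ and
$Q'=Q(g')$. Then $|z|\ge|d_{B_0}|$ and $d_{B_0}(g')=0$. If
$B_0\subset B_1\subset\cdots$ are the balls containing $B_0$, then
\[
1=Q(1_{B_0})|z|^2+Q'+\frac{2p}{p-1}\sum_{i\ge1}p^{-i}\ip{z}{d_{B_i}(g')} .
\]
The last term is $O(|z|\sqrt{Q'}/p)$. Therefore
\[
|z|^2+Q'/2\le1+Cp^{-2},\qquad Q'\le3\eta .
\]
We choose new points, with $t_B\notin B_0$ whenever $B\supsetneq B_0$. Then $g$
and $g'$ have the same coefficients $z_B$ for $B\ne B_0$. From now on $r_B$
refers to $g'$. For $B\ne B_0,B_0^+$ we can arrange that
$|r_B|^2\le2\Var_B(g')$. Choose the two remaining points independently and
uniformly in $B_0$ and $B_0^+\setminus B_0$. Then $r_{B_0}$ and $r_{B_0^+}$ have
mean zero, and $\rho^2=|r_{B_0}|^2+|r_{B_0^+}|^2$ has mean at most $2Q'/p$. The
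coefficient of $g$ at $B_0$ is $z_{B_0}=z+r_{B_0}-r_{B_0^+}$. So for some choice
\[
|z_{B_0}|^2+p\rho^2/16\le|z|^2+Q'/4 .
\]
This implies $p\rho^2\le4Q'+C\rho$, hence $p\rho^2\le C(Q'+1/p)$. By \eqref{zs}
for $g'$, we get $\sum_{B\ne B_0}|z_B|^2\le C(Q'+1/p)$. Thus
\[
\sum|z_B|^4\le(1+Cp^{-2}-Q'/4)^2+C(Q'^2+p^{-2}),
\]
with $C$ independent of $\eta$. For small enough $\eta$ the right side is at
most $1+Cp^{-2}$, and \eqref{claim} follows.
\end{proof}

Next we deal with the factor $L(1,\psi)$ in \eqref{bern}. For $A\ge1$ define a
smaller norm on $H_S$ by
\[
|v|_A^2=\sum_\psi q_\psi\min(1,A|L(1,\psi)|)^2\,|\hat v(\psi)|^2 ,
\]
where the minimum is read as $1$ for the trivial character.

\begin{Lemma}\label{L}
Let $A$ be larger than an absolute constant. If $v\in\Lambda_S$ and
$|v|_A\le A^7$, then $|v|\le2|v|_A$.
\end{Lemma}

\begin{proof}
Call $\psi\ne1$ \emph{$A$-bad} if $|L(1,\psi)|<1/A$. We first show that for each
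$j\ge1$, the proportion of $A$-bad characters among the $\varphi^*(q)>0$
characters of any conductor $q$ is $O_j(A^{-j})$. We may assume that $A$ is
large in terms of $j$. Put $K=A^{2j}$. If $q<K^8$ there are no bad characters,
because $|L(1,\psi)|\gg_\epsilon q^{-\epsilon}$ (Siegel's theorem when $\psi$ is
real; see \cite[Chapter 11]{MV}).

Let $q\ge K^8$. By the P\'olya--Vinogradov inequality,
$L(1,\psi)=\sum_{n\le q^{3/4}}\psi(n)/n+O(q^{-1/4}\log q)$. Hence
\[
L(1,\psi)\sum_{n\le K}\frac{\mu(n)\psi(n)}n
=1+\sum_{K<n\le q}\frac{a_n\psi(n)}n+O(q^{-1/4}\log^2q),
\]
where $|a_n|$ is at most the number of divisors of $n$. For bad $\psi$, the sum
on the right has modulus at least $1/2$. Split this sum at $q^{1/4}$. By
orthogonality, the squared moduli of the upper part add up to $O(q^{7/8})$ over
all characters modulo $q$. For the lower part we sum over primitive characters
only. For distinct $n,n'$ prime to $q$,
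\[
\Big|\sum_{q_\psi=q}\psi(n)\bar\psi(n')\Big|
=\Big|\sum_{d\mid(q,n-n')}\varphi(d)\mu(q/d)\Big|\le|n-n'| .
\]
So the lower part gives $O(\varphi^*(q)K^{-1/2}+q^{1/4}\log^4q)$. Since
$\varphi^*(q)\gg q^{15/16}$, the proportion of bad characters is $O(K^{-1/2})$,
as required.

Now let $v\ne0$. Put $A'=C_0|v|^{1/8}$ with a large constant $C_0$, and take
$j=32m$. The moduli of the Fourier coefficients of a box depend only on the
conductor. So by Lemma \ref{lox}, the $A'$-bad characters contribute at most
$C|v|^{4m}A'^{-j}\le|v|^2/2$ to $|v|^2$. Therefore
\[
|v|\le2|v|_{A'}\le2\max(1,A'/A)\,|v|_A .
\]
If $A'>A$, this gives $|v|_A\ge AA'^7/(2C_0^8)>A^7$, contrary to the hypothesis.
\end{proof}

Let $Z$ be a large integer; $o(1)$ refers to $Z\to\infty$. Put
\[
y=\log Z,\qquad p^*=\max(p,y),\qquad h_p=(p^*/y)^{1/4}.
\]
Chebyshev's bound for the number of primes gives
\begin{equation}\label{cheb}
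\prod_p\frac{p^*}p=e^{O(y/\log y)}=Z^{o(1)},\qquad
\sum_p\frac1{p^*}\Big(\frac y{p^*}\Big)^{1/8}=O\Big(\frac1{\log y}\Big).
\end{equation}

\begin{Lemma}\label{rand}
For each $v\in\Lambda_S$ there is a random point $t\in G_S$ with the following
properties. The function $v^t$ is always a signed sum of indicators of boxes,
whose number is bounded by a nondecreasing function of $|v|$ and $Z$. For
nonempty $D\subset S$, the component $Y=[v^t]_{S\setminus D}$ satisfies
\[
|\E Y|\le|v|\prod_{p\in D}\frac{C\sqrt{h_p}}p,\quad
\E|Y|^2\le|v|^2\prod_{p\in D}\frac Cp,\quad
\E|Y|^4\le\frac{|v|^4}{h_{\max D}}\prod_{p\in D}\frac Cp .
\]
\end{Lemma}

\begin{proof}
Represent $v$ by $l\le C|v|^{2m}$ boxes, as in Lemma \ref{lox}. For each
$p\in S$, forbid the values $t_p$ with $|v(t_p)|^2>4|v|^2/h_p$. If $h_p\ge8l$,
also forbid the $p$-th factors of the $l$ boxes. By \eqref{mom}, the forbidden
set has measure at most $h_p/2p\le1/2$. Choose the $t_p$ independently and
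uniformly among the remaining values.

By \eqref{lift}, a box $\prod B_p$ contributes
$\pm\prod(1_{B_p}-1_{B_p}(t_p))$ to $v^t$. The $p$-th factor is $1_{B_p}$ if
$h_p\ge8l$, and otherwise it is a signed sum of at most $p$ balls. This proves
the first assertion.

By Lemma \ref{tri}, it is enough to prove the inequalities for $v(t_D)$ in place
of $Y$. For $w\in H_{\{p\}}$, the integral of $w$ over the allowed set is minus
its integral over the forbidden set. So the Cauchy--Schwarz inequality and
\eqref{mom} give $|\E w(t_p)|\le2\sqrt{h_p}\,|w|/p$. Taking the tensor product
of these functionals gives the first inequality. The density of $t_p$ is at most
$2$, so the second follows from \eqref{mom}, one variable at a time. For the
third, use \eqref{mom} in all variables except $p=\max D$, and then use
$\E|v(t_p)|^4\le(4|v|^2/h_p)(2|v|^2/p)$.
\end{proof}

Since $\sum1/p$ diverges, the first two bounds are not summable over $D$. The
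next lemma makes up for this. It uses a two-point inequality and tensorization,
as in Bonami's proof of hypercontractivity \cite{Bo}. Put
$\beta_p=C\sqrt{h_p}/p^*$, with the constant of Lemma \ref{rand}. For a function
$w\ge0$ on the subsets of a finite set of primes, put
\[
(\mathcal Bw)(T)=\sum_{S\supsetneq T}w(S)\prod_{p\in S\setminus T}\beta_p .
\]
Let $\|\cdot\|_r$ denote the $\ell^r$ norm for the counting measure.

\begin{Lemma}\label{hyp}
Let $r=2$ or $4$. If $w$ is supported on at most $Z$ sets, then
$\|\mathcal Bw\|_r\le o(1)\|w\|_r$, uniformly in $w$ and in the set of primes.
\end{Lemma}

\begin{proof}
Put $r_0=r-1/y$ and $r'=r/(r-1)$. Let $0\le b\le1$. Let $x_0,x_1\ge0$ satisfy
$x_0^{r_0}+x_1^{r_0}=1$, and put $x=\min(x_0,x_1)\le2^{-1/4}$. Then
\[
x_0^r+x_1^r\le1-x^{r_0}(1-x^{1/y})\le1-cx^r/y ,
\]
and so
\[
(x_0+bx_1)^r+x_1^r\le1-cx^r/y+14bx+b^r\le1+Cb^{r'}y^{r'-1}.
\]
This bounds the norm of the map $(x_0,x_1)\mapsto(x_0+bx_1,x_1)$ from
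$\ell^{r_0}$ to $\ell^r$. As $r_0\le r$, Minkowski's inequality shows that the
norm of a tensor product of such maps is at most the product of their norms.

Fix any $K\ge1$, and take $b=K\beta_p$ at the prime $p$. We have
$\beta_p^{r'}y^{r'-1}\le C(y/p^*)^{1/6}/p^*$. By \eqref{cheb}, the tensor
product has norm at most $2$ for large $Z$. Its matrix dominates that of
$K\mathcal B$ entrywise. So
\[
K\|\mathcal Bw\|_r\le2\|w\|_{r_0}\le2Z^{1/y}\|w\|_r=2e\|w\|_r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
Let $f(k)=\sum\saw{kx_i}$, and put
\[
u=\sum_i\big([1_{B(x_i)}]-[1_{B(-x_i)}]\big)\in U,\qquad A=Z^{1/7}.
\]
The element $u$ vanishes at even characters, and $b(\psi)u(\psi)=2\hat f(\psi)$
by \eqref{bern}. Hence
\begin{equation}\label{source}
\sum_T|u_T|_A^2\le4\pi^2A^2a^2 .
\end{equation}
By \eqref{bern} again, it suffices to write $u$ as a signed sum of a bounded
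number of elements $[1_B]$, with $B$ a box.

Go through the sets of primes dividing the common denominator of the $x_i$, in
order of nonincreasing size. On reaching $T$, put
\[
v_T=u_T-\sum_{S\supsetneq T}Y_{S,T},\qquad n_T=|v_T|_A ,
\]
where the $Y_{S,T}$ were defined at earlier steps. \emph{Halt} if $n_T>Z$, or if
$v_T$ is the $Z$-th nonzero vector met. Otherwise choose $t=t(T)$ for $v_T$ by
Lemma \ref{rand}, and put $Y_{T,T'}=[v_T^t]_{T'}$ for $T'\subsetneq T$. After a
halt, all $n$ and $Y$ that are still undefined are set to zero.

The vector $v_T$ is the $T$-component of $u-\sum[v_S^{t(S)}]$, the sum being
over the earlier sets $S$. The components of this element at all earlier sets
vanish. So $v_T\in\Lambda_T$ by Lemma \ref{tri}, and the procedure makes sense.
It has finitely many outcomes. By Lemma \ref{L}, $|v_T|\le2n_T$ whenever $T$ is
reached and $n_T\le Z$.

Put $W(T)=\prod_{p\in T}p^*/p$ and $w(T)=W(T)n_T$. Then $1\le W(T)\le Z^{o(1)}$
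by \eqref{cheb}, and $w$ is supported on at most $Z$ sets. Let $\E_S$ denote
expectation conditional on the choices made before $t(S)$. The sum
\[
M_T=W(T)\sum_{S\supsetneq T}(Y_{S,T}-\E_SY_{S,T})
\]
is a sum of martingale differences. By Lemma \ref{rand},
\begin{equation}\label{rec}
w(T)\le W(T)|u_T|_A+2(\mathcal Bw)(T)+|M_T| .
\end{equation}
For martingale differences $\Delta_S$ in a Hilbert space, the
Burkholder--Rosenthal inequality \cite{P} states that
\[
\E\Big|\sum\Delta_S\Big|^4\le
C\,\E\Big(\sum\E_S|\Delta_S|^2\Big)^2+C\sum\E|\Delta_S|^4 .
\]
Apply it to each $M_T$ and use Lemma \ref{rand}. This gives
\[
\E\sum_T|M_T|^4\le C\,\E\|\mathcal B(w^2)\|_2^2+C\kappa\,\E\|w\|_4^4,\qquad
\kappa=\sum_{D\ne\emptyset}\frac1{h_{\max D}}\prod_{p\in D}\frac C{p^*}.
\]
By Mertens' estimate, the terms of $\kappa$ with $\max D=p$ add up to
\[
O\Big(\frac1{p^*h_p}\Big(\frac{\log p^*}{\log y}\Big)^C\Big)
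=O\Big(\frac1{p^*}\Big(\frac y{p^*}\Big)^{1/8}\Big).
\]
So $\kappa=o(1)$ by \eqref{cheb}. Lemma \ref{hyp} with $r=2$ now gives
$\E\sum_T|M_T|^4\le o(1)\,\E\|w\|_4^4$.

Take the norm $(\E\|\cdot\|_4^4)^{1/4}$ in \eqref{rec}. By the last estimate and
Lemma \ref{hyp} with $r=4$, the last two terms are absorbed by the left side.
With \eqref{source} we obtain
\[
\E\sum_Tn_T^4\le\E\|w\|_4^4\le a^4Z^{4/7+o(1)} .
\]
On the other hand, a halt implies $\sum n_T^4\ge cZ$, by Lemmas \ref{lox} and
\ref{L}. Fix $Z$ large in terms of $a$. Then some outcome has no halt. For that
outcome $u=\sum_S[v_S^{t(S)}]$, with fewer than $Z$ nonzero terms and with all
$|v_S|\le2Z$. The first assertion of Lemma \ref{rand} finishes the proof.
\end{proof}

We can now pass to limits. Call a sequence $\xi^\nu\in(\Q/\Z)^d$ \emph{generic}
if the order of $\ip\lambda{\xi^\nu}$ tends to infinity for every nonzero
$\lambda\in\Z^d$. We need two facts.

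(i) Every sequence in $(\Q/\Z)^N$ has a subsequence with coordinates
$b_i+\ip{\lambda_i}{\xi^\nu}$, where $b_i\in\Q/\Z$ and $\lambda_i\in\Z^d$ are
fixed and $\xi^\nu$ is generic. Indeed, take a subsequence of this form with $d$
minimal. If $\xi^\nu$ were not generic, then $\ip\lambda{\xi^\nu}$ would be
constant on a subsequence for some primitive $\lambda$, and a change of basis
would reduce $d$.

(ii) If $\xi^\nu$ is generic and $q$ is fixed, then the sets
$\{(k\bmod q,\,k\xi^\nu):k\in G\}$ become dense in $(\Z/q)^\times\times(\R/\Z)^d$.
This follows from Weyl's criterion, since
$\int_Ge^{2\pi ikx}dk=\mu(r)/\varphi(r)$ for $x$ of order $r$.

\begin{Theorem}\label{neg}
Let $f_\nu$ be sawtooth sums with bounded $\delta(f_\nu)$. After passing to a
subsequence, the following statements hold.

1) $f_\nu(k)=\sum_{i=1}^N\saw{k(b_i+\ip{\lambda_i}{\xi^\nu})}$, where $N$, $b_i$
and $\lambda_i$ are fixed and $\xi^\nu$ is generic.

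2) The numbers $\delta(f_\nu)$ have a limit $\delta$, and
$\delta(f_\nu)\le\delta$.

3) Either $\delta(f_\nu)=\delta$ for all large $\nu$, or $\delta=\delta(f')+j/2$
for a sawtooth sum $f'$ and an integer $j\ge1$.
\end{Theorem}

\begin{proof}
{\bf Statement 1).} Take any expression of $f_\nu$ with nonzero weights. Let
$s^\nu$ be their sum and $l_\nu$ their number. Then
\begin{equation}\label{cong}
f_\nu(k)\equiv ks^\nu-l_\nu/2\pmod{\Z}.
\end{equation}
We may assume that the parity of $l_\nu$ is constant. By Proposition
\ref{short}, $2f_\nu$ has an expression with a fixed number of weights. Apply
(i) to these weights together with $s^\nu$. For every integer $e\ge1$ we have
\[
\saw{k(b+ex)}=\sum_{eb'=b}\saw{k(b'+x)} .
\]
Using this and oddness, we can write
\[
2f_\nu(k)=g(k)+\sum_im_i\saw{kb_i+\ip{\lambda_i}{k\xi^\nu}} .
\]
Here $g$ is a fixed sawtooth sum, the $m_i$ are integers, each $\lambda_i$ is
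primitive with positive first nonzero coordinate, and the pairs
$(\lambda_i,b_i)$ are distinct.

Let $q$ be a common denominator of all the fixed elements of $\Q/\Z$ involved.
Both sides of \eqref{cong} are now fixed functions of
$(k,t)\in(\Z/q)^\times\times(\R/\Z)^d$, evaluated at $t=k\xi^\nu$. The right
side is continuous modulo $\Z$. The left side is continuous off the walls
$kb_i+\ip{\lambda_i}t=0$. By (ii), they agree modulo $\Z$ off the walls. For
fixed $k$ these walls are distinct connected hypersurfaces, and the left side
jumps by $\pm m_i/2$ across the $i$-th one. So all $m_i$ are even. Then
\[
g(k)/2=f_\nu(k)-\sum_i\frac{m_i}2\saw{kb_i+\ip{\lambda_i}{k\xi^\nu}}
\]
is a sawtooth sum. It does not depend on $\nu$, so we can fix one expression for
it. This proves 1).

{\bf Statement 2).} In the notation of 1), let $q$ be a common denominator of
the $b_i$. On $(\Z/q)^\times\times(\R/\Z)^d$ consider
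\[
\Phi(k,t)=\sum_{i=1}^N\saw{kb_i+\ip{\lambda_i}t}.
\]
Let $\delta$ be its supremum off the walls $kb_i+\ip{\lambda_i}t=0$ with
$\lambda_i\ne0$. For large $\nu$, no point $(k,k\xi^\nu)$ lies on a wall, so
$\delta(f_\nu)\le\delta$. By (ii), $\delta(f_\nu)\to\delta$.

{\bf Statement 3).} For each $k$, the walls cut $(0,1)^d$ into finitely many
open rational polytopes. On each of them $\Phi$ is affine, with linear part
$\lambda=\sum\lambda_i$. If $\lambda=0$, then $\Phi$ takes finitely many values
off the walls, and $\delta(f_\nu)=\delta$ for large $\nu$.

Let $\lambda\ne0$. The supremum is approached, for some $k_0$, at a vertex $t_0$
of one of the polytopes. Choose a vector $v$ pointing from $t_0$ into that
polytope; then $\ip\lambda v<0$. Put
\[
x_i=k_0b_i+\ip{\lambda_i}{t_0}\in\Q/\Z,\quad f'(k)=\sum\saw{kx_i},\quad
j=-\sum_{x_i=0}\operatorname{sign}\ip{\lambda_i}v .
\]
For $k\in G$ and small $\epsilon>0$, the points $(kk_0,kt_0\pm\epsilon v)$ lie
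off the walls, and
\[
\Phi(kk_0,kt_0\pm\epsilon v)=f'(k)\pm\big(j/2+\epsilon\ip\lambda v\big)\le\delta .
\]
With the upper sign, letting $\epsilon\to0$ gives $f'(k)+j/2\le\delta$, with
equality at $k=1$. So $\delta=\delta(f')+j/2$. The lower sign at $k=1$ gives
$j\ge-\epsilon\ip\lambda v>0$.
\end{proof}

\begin{Remark}
Statements 2) and 3) adapt Borisov's argument with multiples in \cite{B1}. The
integer $j$ corresponds to his difference between the numbers of coordinates
tending to $0$ and to $1$. If all $f_\nu$ are given with $n$ terms, then 1) is
just (i), and $f'$ has length at most $n-j$. This is the drop of dimension in
his theorem.
\end{Remark}

In the other direction, all the limits allowed by Theorem \ref{neg} occur.

\begin{Theorem}\label{pos}
If $\delta\in\DD$, then $\delta+\frac12$ belongs to $\DD$ and is an accumulation
point of $\DD$.
\end{Theorem}

\begin{proof}
Write $\delta=\delta(f)$. Let $p$ be an odd prime that divides no denominator in
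$f$, so that $k\bmod p$ can be varied without changing $f(k)$. The sum
$2\saw{k/p}+\saw{-2k/p}$ takes exactly the values $\pm\frac12$. Adding it to $f$
gives the maximum $\delta+\frac12$. Adding $\saw{k/p}$ instead gives the maximum
$\delta+\frac12-\frac1p$.
\end{proof}

\begin{Corollary}\label{main}
The Main Result holds. The $j$-th derived set of $\DD$ is $\DD+j/2$. For
$j\ge1$, the set $\DD\cap[0,j/2)$ has order type $\omega^j$.
\end{Corollary}

\begin{proof}
By Lemma \ref{red}, $\DD\subset[0,\infty)$ and $0\in\DD$. By statement 2) of
Theorem \ref{neg}, $\DD$ contains no strictly decreasing sequence. By statement
3) and Theorem \ref{pos}, its derived set is $\DD+\frac12\subset\DD$. The
assertion on $\mld(X)$ follows from this inclusion and Lemma \ref{red}.
Iterating, the $j$-th derived set is $\DD+j/2$, whose least element is $j/2$. In
a closed well-ordered set of reals, the least element of the $j$-th derived set
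has position $\omega^j$.
\end{proof}

\begin{Corollary}\label{term}
For every $a$ there is $N(a)$ such that every sawtooth sum with $\delta(f)\le a$
has length at most $N(a)$. This applies to $f(k)=\sum\{k\alpha_i\}-n/2$ whenever
$\alpha\in(0,1)^n$ generates a cyclic quotient singularity with
$\mld_0\ge n/2-a$.
\end{Corollary}

\begin{proof}
A sequence with $\delta(f_\nu)\le a$ and lengths tending to infinity would
contradict statement 1) of Theorem \ref{neg}. For the cyclic quotient we have
$n/2+f(k)\ge\mld_0$ for all $k\in G$, so $\delta(f)\le a$.
\end{proof}

\section{Some open questions}

{\bf Question 1.} How fast does the best $N(a)$ in Corollary \ref{term} grow?
Our proof uses Siegel's theorem and a passage to subsequences, and it gives no
explicit value.

\medskip
{\bf Question 2.} What is $\DD\cap(\frac12,1)$? The first segment is easy to
find. If $\delta(f)<\frac12$, then \eqref{cong} forces $f(k)=\saw{kx}$ for a
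single $x$. So $\DD\cap[0,\frac12)=\{\frac12-\frac1q:q\ge2\}$.

\medskip
{\bf Question 3.} Do the numbers $\mld_x(X)-\frac12\dim X$ satisfy the ascending
chain condition when $x\in X$ ranges over the isolated non-Gorenstein
log-terminal singularities of all dimensions?

\medskip
By analogy with Loxton's theorem, we expect $N(a)=a^{2+o(1)}$ in Question 1.
Question 2 probably needs a computer. For Question 3 we have no evidence beyond
the toric case.

\end{document}
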